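# Transfinite Games with Bounded Visits and Urgency Programs over Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games in which two players steer a read-write head over an infinite tree. Play need not stop after $\omega$ moves: a head that has run off to infinity returns to a handler and continues. Our first main result is that these games are determined, and that the trees won by each player form an effectively regular language, provided every node is entered a bounded number of times. For $k$ visits the construction is $(2k-1)$-fold exponential, and this height is optimal. Our second main result extends urgency programs to infinite words, the main problem left open by Keskin, Meyer, and van der Wall, and also to higher-order recursion. For programs of order $n$ and maximal urgency $h$ with $\omega$-regular objectives, deciding the winner is $(n+2h-1)$-EXPTIME-complete, and the specialized contextual preorder is decidable.

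## 1 Introduction

Much of the algorithmic verification of recursive programs rests on one principle. A program unfolds into an infinite tree, correctness is a game on this tree, and the trees on which the verifier wins form a regular language. Rabin's theorem [19] and higher-order model checking [16] then provide the algorithms. The principle is made for games that walk down one branch and are over after $\omega$ moves. Language inclusion and hyperproperties have a different shape: one player commits to an entire behavior before the other responds.

Keskin, Meyer, and van der Wall [11] capture such tasks with *urgency programs*. Every angelic choice $\vee$ and demonic choice $\wedge$ carries a number, and choices with higher numbers are made first, wherever they stand in the program. Their theory covers first-order programs and finite words. They name infinite words as the next step and identify the obstacle: if a program is unrolled forever, the choices of low urgency never get their turn.

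We let the play continue after the limit. Consider
$$N_u=(a\wedge_u b).(a\vee_1 b).N_u ,$$
where Eve's task is to predict Adam's next letter. For $u=1$ the players alternate and Adam wins. For $u=2$, Adam makes all his choices in the first $\omega$ moves. Eve makes hers in the next $\omega$ moves and wins. Limits also nest. With $S=(a\wedge_2 b).S$ and $L=(a\vee_1 L).S$, Eve inspects an infinite word of Adam and may discard it as often as she likes. This gives plays of length $\omega^2$.

Borel determinacy does not cover such games. In $N=(0\vee_2 1).(0\wedge_2 1).(0\vee_1 1).N$, the players build a sequence together, and afterwards Eve picks a second one. Analytic sets are projections of $G_\delta$ sets. So determinacy for $G_\delta$ objectives already implies analytic determinacy, which ZFC does not prove [7].

Our first contribution restores the principle above for a general class of transfinite games. The players move a head over an arbitrary infinite tree, write on it, and decide as they go which nodes to visit and in which order. At a limit, the head jumps back to a handler, and everything it has written stays in place. The only restriction is a bound on how often a node is entered. We prove that these games are determined and have regular winning sets, even when the winning condition is an arbitrary MSO property of the final tree. Regularity was known for finite trees [6], and determinacy for games along a fixed countable ordinal [20]. The proof removes one visit at a time. Its main difficulty is that a single limit may end infinitely many visits at once.

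Our second contribution is the theory of urgency programs over infinite words. The terms won by Eve form a regular language. Hence verification and the specialized contextual preorder are decidable, even with higher-order recursion. We determine the cost of verification exactly: each order of recursion adds one exponential, and each further urgency adds two.

*Structure.* Section 2 defines the games. Section 3 states the main theorem, which Sections 4 and 5 prove. Section 6 states the results on urgency programs. Their proofs and two applications follow in Sections 7 and 8.

## 2 Programming Model

Fix a maximal urgency $h\ge1$ and a finite alphabet $\Sigma$. A *term* is a finite or infinite tree whose leaves are letters. Its inner nodes are binary: concatenations, choices $\vee_u$ owned by Eve, and choices $\wedge_u$ owned by Adam, with $1\le u\le h$.

A *program of order $n$* is a recursion scheme of order $n$ over these symbols in which every right-hand side starts with one of them. We identify a program with the term it generates. Programs of order 0 generate exactly the regular terms.

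### 2.1 Semantics

A position records a selected child for some of the choice nodes. The *active tree* consists of the nodes reachable from the root through concatenations and selected children. Its leaves are letters and unresolved choices. The *frontier* is the left-to-right sequence of those leaves that have no infinite active branch to their left. By König's lemma, it has length at most $\omega$.

The *leading* choice is the leftmost among the frontier choices of highest urgency. In a move, its owner selects a child. At a limit, the position is the union of the earlier ones. The play ends when the frontier contains no choice. This happens at a countable time, since no node is resolved twice.

The *outcome* is the word on the final frontier. If this word is finite but the active tree is infinite, we append $\bot$ to record divergence. Eve wins if the outcome belongs to the objective $O\subseteq\Sigma^*\cup\Sigma^*\bot\cup\Sigma^\omega$. An *$\omega$-regular* objective is given by a deterministic parity automaton with two additional sets of states, which accept finite and divergent words.

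In all our games, strategies see the whole history. A game is *determined* if one player has a winning strategy.

The finitary programs of [11] are programs of order 0. Treat skip and err as letters, write finite choices as nested binary ones, and replace each definition $t$ of a non-terminal by $t\vee_h t$. Finite plays then correspond. Infinite plays have no outcome in $\Sigma^*$, so for $O\subseteq\Sigma^*$ they are lost by Eve, as in [11].

### 2.2 Tree Machines

A *tree machine* $M$ works on labelings $t:\{0,1\}^*\to A$ of the full binary tree. It consists of:

- a finite memory alphabet $\Gamma\supseteq A$,
- a finite set of states $Q$ with initial state $q_0$,
- a set of priorities $P=\{0,\dots,d\}$ disjoint from $Q$,
- a relation $\mathit{Catch}\subseteq\Gamma\times P$, and
- a *local game* $\delta(\gamma,r,p)$ for all $\gamma\in\Gamma$, $r\in Q\cup P$, and $p\in P$.

A local game is a finite tree whose inner nodes belong to Eve or Adam. Each leaf is a *verdict*, which names the winner, or a *command*, which consists of a memory symbol, a direction, a state, and a priority.

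For $k\ge1$ we define the game $G_k(M,t)$. Initially the memory is $t$ and the head is at the root with input $q_0$. A move from a parent to a child *enters* the child. A node is *sealed* if it is the root or has been entered $k$ times.

*Steps.* Let the head be at node $x$ with input $r$, and let $\gamma$ be the memory at $x$. The *gap* $p$ is the largest priority of the steps strictly between the previous step at $x$ and the present one. It is 0 if there are no such steps or no previous step. The players play $\delta(\gamma,r,p)$. A verdict ends the play. A command overwrites $\gamma$, moves the head to the parent or a child, provides its state as the next input, and gives the step its priority. An upward command at a sealed node counts as a verdict for Adam.

*Limits.* At a limit time, the head converges to a branch $\beta$, as we show next. The *signal* $s$ is the largest priority that occurs cofinally. A node *catches* $s$ if it is sealed or its memory symbol $\gamma$ satisfies $(\gamma,s)\in\mathit{Catch}$. If $\beta$ has a deepest node that catches $s$, the head jumps there with input $s$. Otherwise the play ends, and Eve wins iff $s$ is even.

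**Lemma 1.** *At most $3k$ steps are made at each node, so every play ends at a countable time. At every limit $\lambda$ the memory stabilizes pointwise. There is a unique branch $\beta$ such that, for every node on $\beta$, the head eventually stays in its subtree. The last entries before $\lambda$ into the nodes of $\beta$ are cofinal in $\lambda$.*

*Proof.* We use induction on time. The head never leaves the subtree of a sealed node, so no node is entered more than $k$ times. Except for the very first step, a step at $x$ follows an entry into $x$ or ends a stay below a child of $x$. This gives the bound $3k$.

Before a limit, the head therefore eventually avoids all nodes of depth at most $n$. From then on it stays in one subtree rooted at depth $n+1$, because every move or jump out of a subtree leads to an ancestor. These subtrees define $\beta$. The last entries are cofinal because at no time is the head in all of these subtrees. ∎

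We call $M$ a *$k$-visit machine* if no play of $G_{k+1}(M,t)$, on any tree $t$, enters a node more than $k$ times. Sealing then affects only the root, and we write $G(M,t)$ for the game.

## 3 Determinacy and Regularity

A tree language is *regular* if an alternating parity tree automaton recognizes it. Let $\exp_0(m)=m$ and $\exp_{j+1}(m)=2^{\exp_j(m)}$. We use four standard facts.

- **(F1)** Games of length $\omega$ with Borel winning conditions are determined [13].
- **(F2)** An alternating parity word automaton with $m$ states can be turned into a nondeterministic Büchi automaton with $2^{\mathrm{poly}(m)}$ states [15]. A nondeterministic Büchi automaton with $m$ states can be turned into a deterministic parity automaton with $2^{\mathrm{poly}(m)}$ states [18]. Both constructions take time polynomial in the input size and these bounds.
- **(F3)** The regular tree languages are effectively the MSO-definable ones. Their emptiness is decidable, and every non-empty one contains a regular tree [15, 19].
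- **(F4)** Whether an alternating parity automaton accepts the tree of an order-$n$ scheme is decidable in $n$-EXPTIME for $n\ge1$ [12, 16]. For $n=0$ this is a finite parity game, solvable in quasi-polynomial time [3].

**Theorem 2 (Bounded Visits).** *Fix $k\ge1$. For every $k$-visit machine $M$, all games $G(M,t)$ are determined, and the trees on which Eve wins form a regular language. An automaton for it can be computed in time $\exp_{2k-1}(\mathrm{poly}(|M|))$.*

The theorem follows from a construction that removes one visit.

**Proposition 3 (Visit Elimination).** *Fix $k\ge2$. From a machine $M$ one can compute a machine $M'$ such that, for all $t$, a player who has a winning strategy in $G_{k-1}(M',t)$ also has one in $G_k(M,t)$. The construction takes time $\exp_2(\mathrm{poly}(|M|))$. If $M$ is a $(k-1)$-visit machine, time $\exp_1(\mathrm{poly}(|M|))$ suffices.*

*Proof of Theorem 2.* Start from $G_{k+1}(M,t)$. Apply Proposition 3 once in its cheaper form and $k-1$ times in its general form. This yields a game $G_1(M^*,t)$, in which every node is sealed when it is entered. A play of this game runs down one branch and ends with a verdict or by the parity condition. So $M^*$ is an alternating parity tree automaton, and the game is determined by (F1). The winner's strategy transfers back to $G(M,t)$. ∎

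Since play may go on after limits, richer winning conditions cost only one more visit.

**Corollary 4.** *Let $M$ be a $k$-visit machine whose plays all end with a verdict, and let $\varphi$ be an MSO sentence over $\Gamma$-labeled trees. Change the games so that Eve wins a play iff its final memory satisfies $\varphi$. The new games are determined, and the trees won by Eve form an effectively regular language.*

*Proof.* Instead of giving a verdict, walk to the root and play the acceptance game of an automaton for $\varphi$ on the memory. Overwrite each node passed in this game with a symbol that catches nothing, and let the root decide by the parity of the signal. This is a $(k+1)$-visit machine. ∎

## 4 Visit Elimination

We construct the machine $M'$ of Proposition 3. Plays of $G_k(M,t)$ are called *real*, and plays of $G_{k-1}(M',t)$ are called *virtual*.

In a real play, a *gate* is the root or a node that has been entered at least $k-1$ times. A gate other than the root is *created* by its $(k-1)$-th entry. It is *open* until the head leaves its subtree, by a step or by a jump. It is then *waiting* until it is *re-entered*, which seals it. The *zone* of a gate $g$ consists of the nodes for which $g$ is the closest gate on the path to the root, including $g$ itself.

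The virtual head will never leave a gate. When a gate is created, Eve states what would happen if the head came back. Adam then either believes her or tests the statement at once.

An *answer* is a pair $(q,p)\in Q\times P$, which describes a re-entry. A *query* describes how the head comes back to the zone above a gate. It has one of three forms, where $p$ is the largest priority seen in the meantime:

- $(q,p)$: the head returns from the gate with state $q$.
- $(s,p)$: the head jumps out of the gate with signal $s$.
- $({\downarrow}q,p)$: the head jumps over the whole zone and later re-enters it from above with state $q$.

A *claim* is a set of pairs $(\xi,Y)$ of a query and a set of answers. In the *answer round* for a claim $C$ and a query $\xi$, Eve picks $Y$ with $(\xi,Y)\in C$, and Adam picks an answer from $Y$. A player who cannot pick loses.

### 4.1 Steps

The machine $M'$ simulates $M$ and copies its verdicts. It *reports* the priority of every simulated step, along with the further priorities named below. The gap of a simulated step is the largest priority reported since the previous simulated step at that node. The priority of a virtual step is the largest priority reported during it, or 0 if there is none. Section 4.2 makes one exception to this rule.

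The simulation deviates from $M$ in three situations.

**(V1) Creating a gate.** Let a simulated command at $x$ create the gate $g$. The memory is written and the priority is reported. Before the head moves, Eve announces a claim $C$.

Adam may *accept*. Then the head enters $g$, which stores $C$, and the simulation continues there.

Alternatively, he may *challenge* a pair $(\xi,Y)\in C$. Then the head does not enter $g$. The node $x$ stores $Y$, regards $g$ as waiting, and reports the priority in $\xi$. The query is then acted out.

- For $\xi=(q,p)$, the simulation continues at $x$ with input $q$.
- For $\xi=(s,p)$, the head walks up from $x$ to the first node, possibly $x$, that catches $s$ or is a gate. There $s$ is delivered.
- For $\xi=({\downarrow}q,p)$, the head walks up to the closest gate. This gate is now regarded as sealed, and the simulation continues there with input $q$.

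*Delivering* $s$ at a node means the following. If the node catches $s$ in the simulated play, the simulation continues there with input $s$. Otherwise the node is an open gate, and (V2) applies.

**(V2) Leaving a gate.** Let the simulated head leave an open gate $g$ with a state or signal $r$. Let $p$ be the largest priority reported after the step that created $g$. The players play the answer round for the claim stored at $g$ and the query $(r,p)$. If the answer is $(q,p')$, then $p'$ is reported, $g$ is regarded as sealed, and the simulation continues at $g$ with input $q$.

**(V3) Re-entering a gate.** Let a simulated command re-enter a waiting gate with state $q$. Let $p$ be the largest priority reported after the query for this gate was acted out, including that of the present command. The play ends. Eve wins iff $(q,p)$ belongs to the set $Y$ stored for the gate.

### 4.2 Limits

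The machine $M'$ catches a signal wherever the simulated memory symbol does. The accepted gates are exactly the non-root nodes that the virtual head enters $k-1$ times. So they are sealed in the virtual game and catch every signal. After a virtual jump, the signal is delivered.

The head never leaves an accepted gate. If Adam accepts infinitely often, the gates therefore lie on one branch, and the virtual play ends at that limit. The corresponding real play may continue, so we have to judge its future from the claims.

The $n$-th accepting step produces a letter $(C_n,K_n,p_n)$. Here $C_n$ is the claim. The set $K_n$ contains the signals that the simulated machine catches on the path from the previous gate to the parent of the new gate. The priority $p_n$ is the largest one reported since the previous accepting step, or since the start.

Given the infinite word of these letters, put $s=\limsup_n p_n$ and $e_n=\max_{j>n}p_j$. If there is no last index $i$ with $s\in K_i$, the word is *good* iff $s$ is even. Otherwise it is good iff Eve wins the following *replay game*, which has rounds $i,i+1,\dots$

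- Round $i$ is the answer round for $C_i$ and $(s,e_i)$.
- If the answers so far are $(q_i,f_i),\dots,(q_n,f_n)$, then round $n+1$ is the answer round for $C_{n+1}$ and $\big({\downarrow}q_n,\ \max(e_{n+1},f_i,\dots,f_n)\big)$.
- Eve wins an infinite play iff $\limsup_n f_n$ is even.

The replay game is determined by (F1).

The good words are recognized by an alternating parity automaton with $\mathrm{poly}(|M|)$ states. It guesses $s$, $i$, and the $e_n$, verifies the guesses on separate branches, and plays the replay game. For this it remembers only the last answer and the running maximum. By (F2) we obtain a deterministic parity automaton $D$ for the good words.

The machine $M'$ feeds the letters to $D$. An accepting step receives the priority emitted by $D$, increased by a fixed even number larger than $d$. So Eve wins a virtual play with infinitely many accepting steps iff its word is good.

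### 4.3 Size

Each node stores:

- its simulated memory symbol and its status as a gate,
- entry counters and sets $Y$ for its two children, and a claim,
- the state of $D$ and the set of signals caught above it in its zone, and
- the largest priority reported since each of at most four moments: its last simulated step, the last accepting step, and the queries for its children.

Downward moves pass on the state of $D$, the set of caught signals, and the maximum since the last accepting step. The maxima are updated from the virtual gap. This is exact, because no accepting step lies strictly between two virtual steps at the same node.

One virtual step simulates at most four steps of $M$, since each child is challenged at most once and each gate has at most one answer round. There are polynomially many queries and answers. Hence the set of claims, the automaton $D$, and $M'$ all have size $\exp_2(\mathrm{poly}(|M|))$.

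If $M$ is a $(k-1)$-visit machine, no real play re-enters a gate. We then take the set of answers to be empty. Claims become sets of queries, and the replay game ends in its first round. The good words are now recognized by a nondeterministic Büchi automaton with polynomially many states. So $M'$ has size $\exp_1(\mathrm{poly}(|M|))$. The proof below applies unchanged, with the re-entry cases vacuous.

## 5 Soundness

Fix $t$ and a player, the *protagonist*, who has a winning strategy $\sigma$ in the virtual game. We construct a winning strategy in the real game. The argument is the same for both players, which is why it yields determinacy.

A *shadow* is a prefix of a virtual play that is consistent with $\sigma$. It may stop inside a local game.

Consider a way for the protagonist to play an answer round without getting stuck. Its *range* is the set of answers that may result. For Eve, this is the set $Y$ she picks. For Adam, it is the set of his replies, one for each $Y$ with $(\xi,Y)\in C$.

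**Lemma 5.** *Let the shadow $T$ stop just before the claim for a gate $g$. There is a claim $C$ with the following properties.*

*(a) Extending $T$ by $C$ and acceptance gives a shadow.*

*(b) Let $\xi$ be a query and $R$ a range of the protagonist for $C$ and $\xi$. Then $T$ extends to a shadow $T'$ in which a pair $(\xi,Y)$ is challenged. Whenever a shadow extending $T'$ reaches (V3) for $g$, the answer tested there belongs to $R$.*

*Proof.* If the protagonist is Eve, let $C$ be the claim chosen by $\sigma$. A range is a set $R$ with $(\xi,R)\in C$, and we let Adam challenge this pair. As $\sigma$ is winning, the test in (V3) succeeds.

If the protagonist is Adam, let $C$ be the set of all pairs that $\sigma$ does not challenge after $T$ in response to any claim. Then $\sigma$ accepts $C$. Given $\xi$ and $R$, let $Y$ be the complement of $R$ in the set of answers. If $(\xi,Y)$ were in $C$, Adam's reply to $Y$ would lie in both $Y$ and $R$. So $(\xi,Y)\notin C$, and $\sigma$ challenges this pair in response to some claim. This defines $T'$. As $\sigma$ is winning, the test in (V3) fails, so the answer lies in $R$. ∎

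### 5.1 The Invariant

Along the real play we maintain one shadow $T(g)$ for every gate $g$. The shadow of the root is initially empty. We say that $T(g)$ *mirrors* the play up to time $\theta$ if the following hold.

- Its reports correspond, in order, to a partition of $[0,\theta)$ into intervals. Each report is the largest real priority in its interval.
- Every real step before $\theta$ in the zone of $g$ forms an interval of its own and is simulated with the same choices.
- The last gate it has accepted is $g$, or there is none if $g$ is the root. It assigns $g$ the status that $g$ had at time $\theta$.

In this case, the memory and the counters on the zone are the real ones. So are all gaps and maxima that $M'$ computes there. We maintain two properties.

**(I1)** If the head is in the zone of $g$, then $T(g)$ mirrors the play up to the present. It is about to simulate a step at the same node with the same input.

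**(I2)** If $g'$ is open and $g$ is the closest gate above it, then $T(g)$ mirrors the play up to and including the creation of $g'$. It stops just before the claim for $g'$.

We write $C(g')$ for the claim that Lemma 5 provides in (I2). Before a waiting gate $g'$ can be re-entered, we will fix a range $R(g')$ and issue the challenge of Lemma 5(b) in the shadow of the zone above it.

Shadows are only ever extended. Moreover, a new shadow extends the shadow from whose zone it splits off. So the shadow in charge when $g'$ is re-entered contains the challenge for $g'$.

### 5.2 Steps

Let the head be in the zone of $g$. By (I1), the protagonist can follow $\sigma$ in the local game, while the opponent's choices are copied to $T(g)$. A real verdict is then a verdict of a shadow, so it favors the protagonist. If the head stays in the zone and creates no gate, the invariant is preserved. Three cases remain.

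*A gate $g'$ is created.* We stop $T(g)$ before the claim. We let $T(g')$ be its extension by $C(g')$ and acceptance.

*The open gate $g$ is left.* Then $T(g)$ reaches the answer round for $C(g)$ and a query $(r,p)$, where $p$ is the largest real priority since the creation of $g$. We stop $T(g)$ there and let $R(g)$ be the range of $\sigma$ in this round.

By (I2), the shadow of the zone above waits before the claim for $g$. We extend it by Lemma 5(b) for $(r,p)$ and $R(g)$. It now mirrors the play up to the present, and acting out the query restores (I1). The one exception is a signal $r$ that is not caught in that zone. Then the gate of that zone is left as well, and we repeat this case one zone higher.

*A waiting gate $g'$ is re-entered with state $q$.* Then $T(g)$ reaches (V3) with an answer $(q,p)$. By Lemma 5(b), this answer is in $R(g')$.

If $g'$ was left as in the previous case, $p$ is the largest real priority since that moment. We complete the answer round of $T(g')$ with $(q,p)$, which is possible by the definition of a range. This restores (I1). Otherwise $g'$ belongs to a replay, which is treated in Case 2 below.

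### 5.3 Limits

Let $\lambda$ be a limit time with branch $\beta$ and signal $s$. If a zone contains only finitely many nodes of $\beta$, the head eventually stays away from it, so its shadow is eventually constant.

We will take unions of chains of shadows that mirror the play up to times cofinal in $\lambda$. In such a union, the largest priority reported cofinally is $s$.

**Case 1: $\beta$ contains finitely many gates.** Let $g$ be the deepest. By Lemma 1, property (I1) applies to $T(g)$ at cofinally many times, with the head at arbitrarily deep nodes of $\beta$. So the union of these stages reaches a virtual limit with branch $\beta$ and signal $s$. Below $g$, the same nodes of $\beta$ catch $s$ in both plays.

If infinitely many do, both plays end with the same winner. Otherwise $M'$ delivers $s$ at the node to which the real head jumps, or else at the open gate $g$. In the latter event we proceed as for leaving a gate in Section 5.2. Only finitely many gates are passed.

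**Case 2: $\beta$ contains infinitely many gates, but only finitely many are created before any time $\mu<\lambda$.** Call $g$ the *origin* of $g'$ if $g'$ was created in the zone of $g$. The origin of a gate on $\beta$ is an ancestor, and so lies on $\beta$.

Each gate $g$ on $\beta$ is the origin of only finitely many gates on $\beta$. Indeed, all of these are created no later than the next gate below $g$ on $\beta$. By König's lemma there are gates $g_0,g_1,\dots$ on $\beta$, starting at the root, each the origin of the next. Their creation times are cofinal in $\lambda$.

The shadows $T(g_n)$, taken at these times, form a chain. Its union is a complete virtual play that accepts $g_1,g_2,\dots$ and is won by the protagonist. Its word satisfies $C_n=C(g_n)$ and $\limsup_n p_n=s$.

Suppose that for infinitely many $n$, the gate $g_{n-1}$ is sealed when $g_n$ is created. Then $K_n=P$ for these $n$, and $\beta$ contains infinitely many sealed nodes. Both plays are decided by the parity of $s$, so the protagonist wins.

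Otherwise let $N$ be the last such $n$. It exists because the root is sealed, and we have $K_N=P$. For $n\ge N$, the gate $g_n$ is still open when $g_{n+1}$ is created. So the head does not leave the subtree of $g_n$ between these two creations. As this holds for all $n\ge N$, the head never leaves that subtree between the creation of $g_n$ and $\lambda$.

This has two consequences for $n\ge N$. First, $g_{n-1}$ is the closest gate above the open gate $g_n$, so (I2) applies. Second, $K_n$ is the set of signals caught at time $\lambda$ on the path from $g_{n-1}$ to the parent of $g_n$.

If $s\in K_n$ for infinitely many $n$, both plays are again decided by the parity of $s$. Otherwise let $i\ge N$ be the last index with $s\in K_i$. The real head jumps into the zone of $g_{i-1}$, and all $g_n$ with $n\ge i$ become waiting. The protagonist has won the virtual play, and so has a winning strategy $\rho$ in the replay game. We *start a replay* as follows.

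- Let $R(g_i)$ be the range of $\rho$ in round $i$. Extend $T(g_{i-1})$ by Lemma 5(b) for $(s,e_i)$ and $R(g_i)$. Since $e_i$ is the largest real priority between the creation of $g_i$ and $\lambda$, this restores (I1).
- Suppose that at some later time a gate $g_n$ with $n\ge i$ is re-entered. By Section 5.2, the answer $(q_n,f_n)$ is in $R(g_n)$. Record it as the result of round $n$, and let $R(g_{n+1})$ be the range of $\rho$ in round $n+1$. The shadow $T(g_n)$ still waits before the claim for $g_{n+1}$. Extend it by Lemma 5(b) for $R(g_{n+1})$ and the query of round $n+1$.

In the second item, $e_{n+1}$ accounts for the time from the creation of $g_{n+1}$ to $\lambda$. The priority $f_i$ accounts for the time from $\lambda$ to the re-entry of $g_i$. For $j>i$, the priority $f_j$ accounts for the time from the re-entry of $g_{j-1}$ to that of $g_j$. So the query carries the largest real priority since the creation of $g_{n+1}$, and (I1) is restored.

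**Case 3: infinitely many gates on $\beta$ are created before some time $\mu<\lambda$.** Take the least such $\mu$. It is a limit, since a step creates at most one gate. Cofinally in $\mu$, the head entered arbitrarily deep nodes of $\beta$. So the limit branch at $\mu$ was $\beta$, and Case 2 applied.

The play continued after $\mu$, so a replay was started with gates $g_i,g_{i+1},\dots$ on $\beta$. Since the head converges to $\beta$ again, all these gates have been re-entered. By Lemma 1, the re-entries are cofinal in $\lambda$. The gates are now sealed, so the real play ends and is decided by the parity of $s$.

The recorded answers form an infinite play of the replay game that is consistent with $\rho$. It satisfies $\limsup_n f_n=s$. Hence the protagonist wins.

Every real play ends by Lemma 1, and we have seen that every ending favors the protagonist. This proves Proposition 3. ∎

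## 6 Decidability and Complexity

We return to urgency programs. All objectives in this section are $\omega$-regular.

**Theorem 6.** *Fix $h$. For every objective $O$, the game on every term is determined. The terms won by Eve form a regular language, and an automaton for it can be computed in time $\exp_{2h-1}(\mathrm{poly}(|O|))$.*

**Theorem 7.** *Fix $n\ge0$ and $h\ge1$. Given a program of order $n$ with urgencies up to $h$ and an objective $O$, deciding whether Eve wins is $(n+2h-1)$-EXPTIME-complete. Hardness already holds for $O\subseteq\Sigma^*$.*

Hardness for $n=0$ is due to [11], where the problem is shown to be $(2h-1)$-EXPTIME-complete for finitary programs and DFA objectives. We prove the upper bound for all $n$ and the lower bound for $n\ge1$.

A *context* is a term with at most one hole. Following [11], the *$O$-specialized contextual preorder* is defined by $t\preceq_O t'$ if, for every context $c$, Eve wins $c[t']$ whenever she wins $c[t]$.

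**Theorem 8.** *The preorder $\preceq_O$ has finitely many equivalence classes and is decidable for programs of every order. If $t\not\preceq_O t'$, a context of order 0 witnesses this.*

## 7 Upper Bound

**Lemma 9.** *From $O$ one can compute in polynomial time an $h$-visit machine $M$ with the following property. For every term $t$, a player has a winning strategy on $t$ iff that player has one in $G(M,t\vee_1t)$.*

Here terms are padded to full binary trees. The additional choice at the root does not affect the game on $t$.

*Proof.* The machine executes $\mathrm{Run}(\text{root},1)$. The procedure $\mathrm{Run}(x,v)$, for a node $x$ and a level $1\le v\le h$, is defined as follows.

- If $x$ is a letter and $v=1$, feed it to the automaton for $O$. If $x$ is a letter and $v>1$, do nothing.
- If $x$ is a concatenation, call $\mathrm{Run}(x0,v)$ and then $\mathrm{Run}(x1,v)$.
- If $x$ is a choice of urgency below $v$, do nothing.
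- If $x$ is a choice of urgency above $v$, call $\mathrm{Run}(y,v)$ on its selected child $y$.
- If $x$ is a choice of urgency $v$, its owner selects a child $y$. Make the *guarded* calls $\mathrm{Run}(y,h),\dots,\mathrm{Run}(y,v+1)$, and then the unguarded call $\mathrm{Run}(y,v)$.

A node stores its selected child and the call it is waiting for. While it waits for a guarded call, it catches every signal and then proceeds to its next call. Nodes that are jumped over abandon their current call but keep their selected child.

By induction on depth, the calls at a node have strictly decreasing levels. So $M$ is an $h$-visit machine. Along the path to the head, levels never decrease, and they increase at each guarded call. So every limit branch has a deepest catching node.

We prove the following by simultaneous induction on time.

**(Pre)** When $\mathrm{Run}(x,v)$ is called, $x$ is active and has no infinite active branch to its left. The frontier choices to the left of $x$ have urgency below $v$. All other frontier choices have urgency at most $v$.

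**(Post)** If the call returns, the active subtree of $x$ is finite and its unresolved choices have urgency below $v$. If the call is guarded and is ended by a limit, the frontier choices in the subtree of $x$ have urgency below $v$.

For a call that returns, (Post) follows from (Post) for its unguarded subcalls. A choice of urgency below $v$ is still unresolved, because the levels at a node decrease.

Now let a guarded call be ended by a limit with branch $\beta$. Then $\beta$ is active, and all calls along $\beta$ below $x$ are unguarded and of level $v$. The subtrees to the left of $\beta$ below $x$ belong to calls that have returned. Everything to the right of $\beta$ has left the frontier. This gives (Post).

Property (Pre) passes from a call to its first subcall. If a choice has just been resolved, this uses that the first subcall has level $h$. For each further subcall, it follows from (Post) for the preceding one.

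By (Pre), a choice of urgency above $v$ is already resolved when it is reached, and a choice of urgency $v$ is the leading choice. So $M$ offers the players exactly the moves of the urgency game, in the same order.

The last call of the root either returns or is ended by a limit. By the argument for (Post), the frontier then contains no choice. Its letters have been fed to the automaton from left to right. The state of the automaton travels with the calls of level 1 and is kept in memory during guarded calls.

It remains to assign priorities. Reading a letter has the automaton's priority plus 2. Any other step of level 1 has priority 2 if the current state accepts divergence, and priority 1 otherwise. Steps of higher levels have priority 0. If its last call returns, the root gives the verdict for a finite word. Otherwise it decides by the parity of the signal. In both cases Eve wins iff the outcome is in $O$. ∎

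Theorem 6 follows from Lemma 9 and Theorem 2, after evaluating the automaton's first transition on the added root. The upper bound in Theorem 7 follows with (F4).

*Proof of Theorem 8.* Take the automaton of Theorem 6, and let $X(t)$ be the set of states from which it accepts $t$. Whether it accepts $c[t]$ depends only on $c$ and $X(t)$. For a set of states $X$, let $L_X$ be the regular language of contexts that are accepted when the hole is accepted exactly from $X$. Then $t\preceq_O t'$ iff $L_{X(t)}\subseteq L_{X(t')}$. For programs, $X(t)$ is computable by (F4). The remaining statements follow from (F3). ∎

## 8 Lower Bound and Applications

Let $n\ge1$ and $\ell=n+2h-1$. By [4], it suffices to simulate an alternating Turing machine with a binary tape that halts on all branches and uses $\exp_{\ell-1}(m)$ cells. Here $m\ge2$ is polynomial in the input length.

*Counters.* A counter of level 0 is a number below $m$. A counter of level $j\ge1$ is a bit vector indexed by the counters of level $j-1$. We also read it as a number below $\exp_j(m)$.

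Consider while-programs with constantly many counter variables, where those of level 0 are part of the control state. The programs may branch on a bit $x(i)$. They may also execute *comprehensions* $x:=(\mathit{test}(i))_i$, where $\mathit{test}$ is a terminating deterministic subprogram without side effects.

By induction on $j$, comprehensions and loops over level $j-1$ implement zero, comparison, increment, and decrement on level $j$. With angelic and demonic branching added, a program of polynomial size simulates the Turing machine. It keeps the tape in a counter of level $\ell$ and the head position in a counter of level $\ell-1$. We translate this program into a recursion scheme of order $n$.

*Levels up to $2h$.* We use the letters $0,1,a_0,\dots,a_{m-1}$ and the objective
$$O=\{\alpha\, a_i\,\alpha\, a_i \mid \alpha\in\{0,1\}^*,\ |\alpha|\le 2h,\ i<m\},$$
which has a DFA of polynomial size. Counters are represented by finite terms. Put $E_0(i)=A_0(i)=a_i$ and
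$$E_j(x)=\bigvee\nolimits_{\lceil j/2\rceil}\{x(i).A_{j-1}(i)\}_i\quad(j\le 2h),$$
$$A_j(x)=\bigwedge\nolimits_{\lceil (j+1)/2\rceil}\{x(i).E_{j-1}(i)\}_i\quad(j<2h).$$
The subscripts on the choices are urgencies, and the choices are written as nested binary ones. Let $\langle t,t'\rangle_j$ be $t.t'$ for even $j$ and $t'.t$ for odd $j$.

**Lemma 10.** *For $1\le j\le 2h$, Eve wins $B_b(x,i)=\langle E_j(x),\,b.E_{j-1}(i)\rangle_j$ iff $x(i)=b$.*

*Proof.* In a concatenation of two factors, give a choice of urgency $u$ the rank $2u$ if it is in the left factor and $2u-1$ if it is in the right one. The choice of higher rank leads.

We first show the following for $j<2h$ and bit strings $\alpha,\alpha'$ of equal length at most $2h-j$:
$$\text{Eve wins }\langle\alpha.E_j(x),\ \alpha'.A_j(y)\rangle_j\quad\text{iff}\quad\alpha=\alpha'\text{ and }x=y .$$
For $j=0$ this is the definition of $O$. For $j>0$, the choice of $A_j$ has rank $j+1$ and that of $E_j$ has rank $j$. So Adam first picks an index $i$, which exposes $E_{j-1}(i)$ with rank $j-1$. Then Eve picks an index $i'$. The result is
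$$\langle\alpha' y(i).E_{j-1}(i),\ \alpha\, x(i').A_{j-1}(i')\rangle_{j-1}.$$
By induction, Eve wins iff $i'=i$, $\alpha=\alpha'$, and $x(i)=y(i)$. She can achieve this for every $i$ iff $\alpha=\alpha'$ and $x=y$.

In $B_b(x,i)$, Eve picks $i'$ and reaches $\langle b.E_{j-1}(i),\,x(i').A_{j-1}(i')\rangle_{j-1}$. The statement just proved gives the lemma. ∎

Every control state becomes a non-terminal whose parameters are the variables in scope, and control flow becomes tail calls. A variable of level $1\le j\le2h$ holds $E_j(x)$ and, if $j<2h$, also $A_j(x)$. A comprehension loops over all indices and accumulates these terms with binary choices. Branching on $x(i)$ with continuations $t_1,t_0$ becomes
$$(B_1(x,i)\wedge_1t_1)\vee_1(B_0(x,i)\wedge_1t_0).$$
This term is played in the empty context. By Lemma 10, it has the same winner as $t_{x(i)}$.

*Levels above $2h$.* A counter of level $2h+r$ has type $\kappa_r$, where $\kappa_0=o$ and $\kappa_r=\kappa_{r-1}\to o\to o\to o$. We arrange that $x\ i\ t_1\ t_0$ has the same winner as $t_{x(i)}$, and use this term for branching.

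A comprehension is now a partial application. Its head is the non-terminal for $\mathit{test}$, and its arguments are the current values of the free variables. This non-terminal takes $i,t_1,t_0$ as further parameters, runs the test, and ends in $t_1$ or $t_0$.

The type $\kappa_r$ has order $r$, and we need only $r\le n-1$. So the scheme has order at most $n$.

Alternation becomes $\vee_1$ and $\wedge_1$, acceptance becomes $a_0.a_0$, and rejection becomes $a_0$. Replacing each right-hand side $t$ by $t\vee_1t$ makes the scheme a program. This is harmless, because right-hand sides are always played in the empty context. By induction on the finite computation tree, Eve wins iff the Turing machine accepts. This completes the proof of Theorem 7. ∎

The height in Theorem 2 is therefore optimal. A construction in time $\exp_{2k-2}(\mathrm{poly}(|M|))$ would put the case $n=1$, $h=k$ into $(2k-1)$-EXPTIME, contradicting the time hierarchy theorem.

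*Hyper model checking.* Let a scheme generate a sequence of commands, each of which has finitely many possible effects. Replace every command by $c_h.\cdots.c_1$, where $c_u$ is a choice of urgency $u$ among its effects. Let all choices of one urgency belong to the same player. Each urgency then acts as a quantifier over entire infinite traces, and the objective is an $\omega$-regular relation between these traces. Theorem 7 thus decides hyperproperties with arbitrary quantifier alternation over traces that share a higher-order control flow. The corresponding encoding in [11] is for finite traces and first-order recursion.

*Higher-order concurrency.* Let a scheme generate a tree of forks and actions. A thread is a pointer into this tree, and at a fork it splits in two. At an action, it plays a finite game that depends on a finite shared state. This game yields a new shared state, a priority, and the child to continue with. After each step, the owner of the shared state schedules a thread.

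A switch *resumes* the nodes on the way down from the closest common ancestor of the two threads to the new thread. Suppose no node may be resumed more than $k$ times. This still permits infinitely many threads and switches. A machine whose head follows the scheduled thread, and which counts resumptions in its memory, is a $(k+1)$-visit machine. By Theorem 2 and (F4), parity games on these programs are decidable at every order.

## 9 Related Work

Urgency programs and their specialized contextual preorder are due to Keskin, Meyer, and van der Wall [11]. They suggest reaching infinite words through an $\omega$-operator and finitely many rewriting steps. We keep unrestricted recursion and lengthen the plays instead. Cutting off everything to the right of an infinite branch is familiar from infinitary rewriting [10].

Bounded visits go back to Hennie [8]. Dartois, Nguyễn, and Peyrat [6] show that tree-to-tree Hennie machines reflect regularity, which gives the regularity part of Theorem 2 for finite trees. Colcombet, Lhote, and Ohlmann [5] use alternating Hennie automata on finite words. The proof in [6] translates to higher-order transducers. We expect that this translation also handles plays that stop at $\omega$. It offers no evident way to continue with the memory left on an infinite branch, which is the purpose of our replay game.

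Büchi and Landweber [1] solve regular games of length $\omega$. Rabinovich [20] extends determinacy and decidability to every countable ordinal. In his games the arena is a well-order whose positions are filled once, in a fixed order. In ours the arena is an arbitrary tree, the players decide which part is played, and nodes are revisited. This is what lets us treat recursion.

Replacing an excursion by a claim and a challenge is Walukiewicz's technique for pushdown games [22]. It has been extended to multi-pushdown games [14, 21], and Parys [17] applies it to remove one order of recursion at a time. These works concern plays of length $\omega$. The complementation argument in Lemma 5 is also known. Versions of it appear in [13] and [20].

The nested counters in our lower bound follow Cachat and Walukiewicz [2], and their representation by functions follows Jones [9]. The terms $E_j$ and $A_j$ adapt the characteristic contexts of [11].

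## 10 Conclusion and Future Work

A bound on the number of visits keeps transfinite games on infinite trees determined and regular. This gives urgency programs a semantics over infinite words, with decidable verification at every order and matching complexity bounds.

Two questions remain. We have not axiomatized the contextual preorder over infinite words, and we have not determined the exact complexity of its specialized variant. The automata of Theorem 6 provide finite models from which both investigations could start.

## References

1. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. AMS* 138, 1969.
2. T. Cachat, I. Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262, 2007.
3. C. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. *STOC*, 2017.
4. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
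5. T. Colcombet, N. Lhote, P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.
6. L. Dartois, L. T. D. Nguyễn, C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928, 2026.
7. L. Harrington. Analytic determinacy and $0^\#$. *J. Symb. Logic* 43, 1978.
8. F. C. Hennie. One-tape, off-line Turing machine computations. *Inf. Control* 8, 1965.
9. N. D. Jones. The expressive power of higher-order types or, life without CONS. *J. Funct. Program.* 11, 2001.
10. R. Kennaway, J. W. Klop, R. Sleep, F.-J. de Vries. Infinitary lambda calculus. *Theor. Comput. Sci.* 175, 1997.
11. E. Keskin, R. Meyer, S. van der Wall. Urgency annotations for alternating choices. arXiv:2305.02967, 2023.
12. N. Kobayashi, C.-H. L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. *LICS*, 2009.
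13. D. A. Martin. Borel determinacy. *Ann. Math.* 102, 1975.
14. R. Meyer, S. van der Wall. On the complexity of multi-pushdown games. *FSTTCS*, 2020.
15. D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *Theor. Comput. Sci.* 141, 1995.
16. C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. *LICS*, 2006.
17. P. Parys. Higher-order model checking step by step. *ICALP*, 2021.
18. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *LMCS* 3, 2007.
19. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. AMS* 141, 1969.
20. A. Rabinovich. The Church problem for countable ordinals. *LMCS* 5, 2009.
21. A. Seth. Games on multi-stack pushdown systems. *LFCS*, 2009.
22. I. Walukiewicz. Pushdown processes: games and model-checking. *Inf. Comput.* 164, 2001.
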